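\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,latexsym,geometry,hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\proof{\noindent\mbox{\textbf{Proof.}~~}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf\Large On the action of sign-changing solutions\\ for nonlinear scalar field equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf\normalsize Abstract.} {\small
For $N \geq 2$ and a continuous nonlinearity $f$, we study the sign-changing solutions of
\begin{equation*}
  -\Delta u = f(u), \qquad u \in H^1(\RN).
\end{equation*}
Under the Berestycki--Lions conditions alone, we prove that the action of a solution with $k \geq 2$ nodal domains exceeds $k$ times the least action. In particular, energy doubling requires neither a Nehari manifold nor any symmetry of $f$ or of the solution. This comes from a new variational property: a positive solution of least action minimizes the Dirichlet integral among all nontrivial nonnegative subsolutions. We also obtain the corresponding bound under a mass constraint and, when $f$ is locally Lipschitz continuous and nonincreasing near the origin, a uniform gap above the doubled level.}

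\section{Introduction}\label{sect:introduction}

Let $N \geq 2$, $f \in C(\R,\R)$ and $F(t) := \int_0^t f(\tau) d\tau$. We are concerned with the scalar field equation
\begin{equation}\tag{$Q$}\label{eq:Q}
  -\Delta u = f(u) \quad \text{in}~\RN, \qquad u \in H^1(\RN),
\end{equation}
and with its action functional
\begin{equation*}
  J(u) := \frac12 \int_{\RN} |\nabla u|^2 dx - \int_{\RN} F(u) dx.
\end{equation*}
By a solution we always mean a bounded weak solution. The following assumptions go back to \cite{BL83-1,BGK83}, except that $f$ is not required to be odd.
\begin{itemize}
  \item[$(f1)$] $-\infty < \liminf_{t \to 0} f(t)/t \leq \limsup_{t \to 0} f(t)/t < 0$.
  \item[$(f2)$] When $N \geq 3$,
    \begin{equation*}
      \limsup_{|t| \to \infty} \frac{f(t)t}{|t|^{\frac{2N}{N-2}}} \leq 0;
    \end{equation*}
    when $N = 2$,
    \begin{equation*}
      \limsup_{|t| \to \infty} \frac{f(t)t}{e^{\alpha t^2}} \leq 0 \quad \forall \alpha > 0.
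    \end{equation*}
  \item[$(f3)$] There exist $\zeta^- < 0 < \zeta^+$ such that $F(\zeta^\pm) > 0$.
\end{itemize}
Under these conditions \eqref{eq:Q} has a positive and a negative solution. When $f$ is odd it has infinitely many radial solutions \cite{BL83-2,BGK83,HIT10} and, if $N \geq 4$, nonradial sign-changing ones \cite{Me20,JL20}.

\begin{definition}\label{def:A}
  We set
  \begin{equation*}
    A^\pm := \inf\{ J(v) ~|~ v ~\text{is a solution of \eqref{eq:Q} and}~ \pm v > 0 \}, \qquad A := \min\{A^+, A^-\}.
  \end{equation*}
  A nodal domain of a solution $w$ is a connected component of $\{w \neq 0\}$. It is called positive or negative according to the sign of $w$ on it.
\end{definition}

The number $A$ is the least action among all nontrivial solutions. For the model nonlinearity $f(t) = |t|^{p-2}t - t$, a basic fact is that every sign-changing solution has action larger than $2A$. This property is known as energy doubling. It tells which solutions of \eqref{eq:Q} can appear in a noncompact Palais--Smale sequence at a level below $2A$, and for this reason it has been a standard ingredient in problems on unbounded domains at least since \cite{BC87}. Since the existence theory for \eqref{eq:Q} needs only $(f1)-(f3)$, one is led to the following question.

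\bigskip
{\bf Problem:} Assume only $(f1)-(f3)$. Is the action of every sign-changing solution of \eqref{eq:Q} larger than $2A$? More generally, is it larger than $kA$ when the solution has $k$ nodal domains?
\bigskip

To our knowledge, energy doubling has been established in two situations. In the first one, $f(t)/t$ is increasing in $|t|$ on both half-lines. The restriction of a solution to a nodal domain then belongs to the Nehari manifold, on which $J \geq A$; see for instance \cite{We06}, and \cite{CMP22} for a zero mass problem. In this setting Weth \cite{We06} proved the finer result that the actions of sign-changing solutions stay at a positive distance from $2A$. The monotonicity assumption excludes competing nonlinearities such as the cubic-quintic one,
\begin{equation}\label{eq:CQ}
  f(t) = -\mu t + t^3 - t^5, \qquad 0 < \mu < \tfrac{3}{16}.
\end{equation}
In the second situation, treated by Mederski \cite{Me20} and by Jeanjean and Lu \cite{JL20}, $f$ is a general odd nonlinearity but the solution $w$ is odd with respect to an isometry of $\RN$. Here one uses that $J(v) \geq A$ when $v \neq 0$ satisfies the Pohozaev identity
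\begin{equation}\label{eq:P}
  P(v) := \frac{N-2}{2} \int_{\RN} |\nabla v|^2 dx - N \int_{\RN} F(v) dx = 0,
\end{equation}
and that, by symmetry, the positive and the negative part of $w$ both satisfy \eqref{eq:P}.

The obstruction in general is that \eqref{eq:P} does not localize to nodal domains. Even for a radial solution $w$ with a single node at $|x| = r$, the values of $P$ on the inner and outer parts are $\mp \frac12 |\Sp| r^N w'(r)^2 \neq 0$. Our first theorem solves the Problem.

\begin{theorem}\label{thm:nodal}
  Let $N \geq 2$, let $f \in C(\R,\R)$ satisfy $(f1)-(f3)$, and let $w$ be a sign-changing solution of \eqref{eq:Q}.
  \begin{itemize}
    \item[$(i)$] If $\Omega$ is a nodal domain on which $\pm w > 0$, then
      \begin{equation*}
        \frac1N \int_\Omega |\nabla w|^2 dx > A^\pm.
      \end{equation*}
    \item[$(ii)$] The numbers $k^+$ and $k^-$ of positive and negative nodal domains of $w$ are finite, and
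      \begin{equation*}
        J(w) > k^+ A^+ + k^- A^-.
      \end{equation*}
      In particular, $J(w) > A^+ + A^- \geq 2A$.
  \end{itemize}
\end{theorem}

\begin{remark}\label{rmk:sharp}
  For $N \geq 3$ and any $k \geq 2$, the factor $k$ in the bound $J(w) > kA$ for solutions with $k$ nodal domains is the best one independent of $f$. Indeed, take $f(t) = |t|^{p-2}t - t$, let $p$ increase to $2N/(N-2)$, and denote by $S$ the Sobolev constant. H\"older's inequality gives $\liminf A \geq S^{N/2}/N$. By \cite{BW93}, there is a radial solution $w_k$ with $k$ nodal domains which minimizes $J$ among the radial functions made of $k$ consecutive pieces of alternating signs, each on the Nehari manifold. Choose as pieces multiples of $k$ concentrated dilations, with disjoint supports, of a nonnegative radial function in $C_c^\infty(\RN \setminus \{0\})$ which is almost optimal for $S$. This gives $\limsup J(w_k) \leq k S^{N/2}/N$, and so $J(w_k)/A \to k$.
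\end{remark}

In the proof of Theorem \ref{thm:nodal} $(i)$, we retain from the restriction of $w$ to $\Omega$ only a differential inequality.

\begin{definition}\label{def:sub}
  A subsolution of \eqref{eq:Q} is a nonnegative function $u \in H^1(\RN) \cap C(\RN)$, not identically zero, such that $u(x) \to 0$ as $|x| \to \infty$ and $-\Delta u \leq f(u)$ in the sense of distributions in $\RN$.
\end{definition}

This class contains the positive solutions of the Dirichlet problem in any smooth bounded domain, extended by zero. The action is not bounded from below on it, as the global minimizers for \eqref{eq:CQ} in large balls show. The Dirichlet integral, however, obeys a sharp bound.

\begin{theorem}\label{thm:sub}
  Let $N \geq 2$ and let $f \in C(\R,\R)$ satisfy $(f1)-(f3)$. Then
  \begin{equation*}
    \min \left\{ \frac1N \int_{\RN} |\nabla u|^2 dx ~\Big|~ u ~\text{is a subsolution of \eqref{eq:Q}} \right\} = A^+ \in (0,\infty),
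  \end{equation*}
  and a subsolution which vanishes at some point is not a minimizer.
\end{theorem}

Theorem \ref{thm:sub} is a semilinear counterpart of Almgren's principle \cite{Al86}, by which a closed hypersurface whose mean curvature does not exceed that of the unit sphere has at least the area of that sphere.

Our third result extends the gap theorem of \cite{We06}, in the subcritical case, to equations without a Nehari structure. For this result only, we assume in addition:
\begin{itemize}
  \item[$(f4)$] $f$ is locally Lipschitz continuous, and nonincreasing in a neighborhood of $0$.
\end{itemize}
Any $f \in C^1(\R,\R)$ satisfying $(f1)$ satisfies $(f4)$.

\begin{theorem}\label{thm:gap}
  Let $N \geq 2$ and let $f$ satisfy $(f1)-(f4)$.
  \begin{itemize}
    \item[$(i)$] For any $c < A^+ + A^- + A$, the set of sign-changing solutions $w$ of \eqref{eq:Q} with $J(w) \leq c$ is compact in $H^1(\RN)$ up to translations.
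    \item[$(ii)$] There exists $\varepsilon = \varepsilon(f,N) > 0$ such that $J(w) \geq A^+ + A^- + \varepsilon$ for every sign-changing solution $w$ of \eqref{eq:Q}.
  \end{itemize}
\end{theorem}

As in \cite{We06}, the point is to exclude a solution made of one positive and one negative bump far from each other, and this is done by moving planes. The reduction to that configuration is provided by Theorem \ref{thm:sub}. We do not know whether $(f4)$ can be removed.

We turn to solutions with prescribed mass. For $h \in C(\R,\R)$ with $\lim_{t \to 0} h(t)/t = 0$, let $H(t) := \int_0^t h(\tau) d\tau$ and, for $m > 0$,
\begin{equation*}
  \begin{split}
    I(v) &:= \frac12 \int_{\RN} |\nabla v|^2 dx - \int_{\RN} H(v) dx, \\
    E_m &:= \inf \left\{ I(v) ~|~ v \in H^1(\RN) \cap L^\infty(\RN),~ \|v\|^2_{L^2(\RN)} = m \right\}.
  \end{split}
\end{equation*}

\begin{theorem}\label{thm:mass}
  Let $N \geq 2$, let $h$ be as above and $\mu \in \R$. If $w \in H^1(\RN)$ is a solution of $-\Delta w = h(w) - \mu w$ with $\|w\|^2_{L^2(\RN)} = m$ and with at least $k \geq 2$ nodal domains, then
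  \begin{equation*}
    I(w) > k E_{m/k}.
  \end{equation*}
\end{theorem}

\begin{remark}\label{rmk:mass}
  Splitting $w$ along its nodal domains only gives $I(w) \geq \sum_i E_{m_i}$ with unknown masses $m_i$, and one of these might carry almost all of $m$. Theorem \ref{thm:mass} gives the bound that an equal repartition of the mass would give. Under the assumptions of \cite[Theorem 1.1]{JL22} there is a threshold $m^* \geq 0$ such that $E_m = 0$ exactly when $m \leq m^*$. Then $k E_{m/k} > E_m$ for all $m > m^*$ by \cite[Lemma 2.2 $(iv)$]{JL22}, and a solution with $k \geq 2$ nodal domains and nonpositive energy must have mass larger than $k m^*$.
\end{remark}

Our approach comes from the paper \cite{JL22} of Jeanjean and Lu, where energy ground states are shown to be least action solutions. They attach to an arbitrary solution $w$ a path which starts from $0$, meets every mass, and on which the action does not exceed $J(w)$, see \cite[Lemma 1.8]{JL22} and the earlier constructions in \cite{JT03,JT03-ANS}. For $N \geq 2$ their path is built from dilations of $w$ and depends on \eqref{eq:P}. For $N = 1$ it is obtained by sliding a monotone profile away from the origin. We show that this second construction can be carried out for every $N \geq 2$, starting from a mere subsolution. The resulting path need not pass through the subsolution, and its height is controlled by the Dirichlet integral.

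\begin{lemma}\label{lemma:MP}
  Let $N \geq 2$ and let $f \in C(\R,\R)$ satisfy $(f1)$. For any subsolution $u$ of \eqref{eq:Q} there is a nonincreasing Lipschitz function $U : \R \to [0, \max u]$ such that
  \begin{equation*}
    \gamma(\rho) := U(|\cdot| - \rho), \qquad \rho \in \R,
  \end{equation*}
  is a continuous path in $H^1(\RN)$ with the following properties:
  \begin{itemize}
    \item[$(i)$] $\gamma(\rho) \to 0$ in $H^1(\RN)$ as $\rho \to -\infty$, and $J(\gamma(\rho)) \to -\infty$ as $\rho \to +\infty$;
    \item[$(ii)$] one has
      \begin{equation*}
        \sup_{\rho \in \R} J(\gamma(\rho)) \leq \frac1N \int_{\RN} |\nabla u|^2 dx,
      \end{equation*}
      with strict inequality if $u$ vanishes at some point;
    \item[$(iii)$] the mass $\|\gamma(\rho)\|^2_{L^2(\RN)}$ is nondecreasing in $\rho$ and takes every positive value.
  \end{itemize}
\end{lemma}

The profile $U(t)$ is the supremum of a subsolution over the half-space $\{x \cdot \theta \geq t\}$. Its failure to solve $-U'' = f(U)$ is bounded from below in terms of the Gauss curvature of the level sets at the points where they touch the half-spaces, and a good direction $\theta$ is found by averaging over the sphere. This use of supporting hyperplanes and of the Gauss map is borrowed from \cite{Al86} and from the Alexandrov--Bakelman--Pucci estimate \cite[Section 9.1]{GT01}.

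Lemma \ref{lemma:MP} is proved in Section \ref{sect:paths}. We deduce Theorems \ref{thm:nodal}, \ref{thm:sub} and \ref{thm:mass} from it in Section \ref{sect:nodal}, and Section \ref{sect:gap} contains the proof of Theorem \ref{thm:gap}.

\medskip
{\bf Notations.} We write $\|\cdot\|_p$ for the norm of $L^p(\RN)$, $B_R$ for the ball of radius $R$ centered at the origin, $\omega$ for the area of $\Sp$, $1_D$ for the characteristic function of $D$, and $t^\pm := \max\{\pm t, 0\}$. When $(f1)$ holds, we fix $\delta > 0$ and $\kappa > 0$ such that
\begin{equation}\label{eq:delta}
  f(t)t \leq -\kappa t^2 \qquad \text{for}~ |t| \leq \delta.
\end{equation}
Note that $(f1)$ also gives $f(0) = 0$ and $|f(t)| \leq C|t|$ on each bounded interval.

\section{Mountain pass paths from subsolutions}\label{sect:paths}

The purpose of this section is to establish Lemma \ref{lemma:MP}. For a continuous function $u \geq 0$ tending to $0$ at infinity and for $\theta \in \Sp$, we define
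\begin{equation}\label{eq:profile}
  u^\theta(t) := \sup_{x \cdot \theta \geq t} u(x) = \sup_{y \cdot \theta \geq 0} u(y + t\theta), \qquad t \in \R.
\end{equation}
This function is nonincreasing, equals $\max u$ near $-\infty$, and tends to $0$ at $+\infty$. We begin with the main estimate, for smooth functions.

\begin{lemma}\label{lemma:smooth}
  Let $N \geq 2$, $g \in C([0,M],\R)$ and $G(s) := \int_0^s g(\tau) d\tau$. Let $u \in C^\infty(\RN,[0,M])$ tend to $0$ at infinity, have bounded first and second derivatives, and satisfy $|\nabla u| \in L^2(\RN)$ and $-\Delta u \leq g(u)$. Then there exists $\theta \in \Sp$ such that $U := u^\theta$ is Lipschitz continuous and has the following properties.
  \begin{itemize}
    \item[$(i)$] $U'' \geq -\max_{[0,M]} |g|$ in the sense of distributions.
    \item[$(ii)$] The distribution $\beta := -\big( \frac12 |U'|^2 + G(U) \big)'$ is a nonnegative measure.
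    \item[$(iii)$] For any nonnegative $r \in C_c(\R)$,
      \begin{equation}\label{eq:key}
        N \int_\R |U'|^2 r^{N-1} dt - \int_\R r^N d\beta \leq \frac1\omega \|\nabla u\|_2^2.
      \end{equation}
  \end{itemize}
\end{lemma}
\proof {\bf Step 1.} {\it Choice of the direction.} On the open set $D := \{\nabla u \neq 0\}$ let $\nu := -\nabla u/|\nabla u|$. Denote by $\kappa_1(x), \dots, \kappa_{N-1}(x)$ the eigenvalues of the quadratic form $-D^2u(x)/|\nabla u(x)|$ restricted to $\nu(x)^\perp$, and by $K(x)$ their product. Consider the smooth map
\begin{equation*}
  \Phi : D \to \Sp \times \R, \qquad \Phi(x) := (\nu(x), u(x)).
\end{equation*}
On $\nu^\perp$, the differential of $u$ vanishes and that of $\nu$ is an endomorphism with eigenvalues $\kappa_i$. Since $\partial_\nu u = -|\nabla u|$, the Jacobian of $\Phi$ equals $|K| |\nabla u|$. Set
\begin{equation*}
  \mathcal{N}(\theta,s) := \sum_{x \in \Phi^{-1}(\theta,s)} \frac{|\nabla u(x)|}{|K(x)|} \in [0,\infty],
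\end{equation*}
where a term with $K(x) = 0$ is understood as $+\infty$. By the area formula, $\Phi(\{K = 0\})$ is a null set, $\mathcal{N}$ is measurable, and
\begin{equation*}
  \int_{\Sp} \int_\R \mathcal{N}(\theta,s) \, ds \, d\theta = \int_{D \cap \{K \neq 0\}} |\nabla u|^2 dx.
\end{equation*}
We may therefore fix $\theta \in \Sp$ such that $\mathcal{N}(\theta,\cdot)$ is measurable and
\begin{equation}\label{eq:theta}
  \int_\R \mathcal{N}(\theta,s) ds \leq \frac1\omega \|\nabla u\|_2^2.
\end{equation}

\smallskip
{\bf Step 2.} {\it A differential inequality for $U = u^\theta$.} By the second expression in \eqref{eq:profile} and the bounds on the derivatives of $u$, the function $U$ is Lipschitz continuous and $U(t) + Ct^2$ is convex for some $C > 0$. Let $\sigma$ be the opposite of its right derivative. Then $\sigma$ is bounded and nonnegative, and $\sigma(t) - 2Ct$ is nonincreasing. It follows that $\frac12 \sigma^2 + G(U) - C't$ is nonincreasing for some $C' > 0$. Hence $U''$ and $\beta$ are measures with nonnegative singular parts. Writing $\dot\sigma$ for the pointwise derivative of $\sigma$, which exists almost everywhere, we have
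\begin{equation}\label{eq:ac}
  U'' \geq -\dot\sigma \, dt \qquad \text{and} \qquad \beta \geq \sigma \big( g(U) - \dot\sigma \big) dt.
\end{equation}

Let $t$ be a point where $\sigma$ is differentiable, so that $U$ has a second order Taylor expansion at $t$. If $\sigma(t) = 0$, then $\dot\sigma(t) = 0$ because $\sigma \geq 0$. Suppose that $\sigma(t) > 0$. Then $U(t) > U(t') \geq 0$ for all $t' > t$, and so the supremum defining $U(t)$ is achieved at a point $x$ with $x \cdot \theta = t$. We have $u(z) \leq U(z \cdot \theta)$ for all $z \in \RN$, with equality at $z = x$. Thus
\begin{equation*}
  \nabla u(x) = -\sigma(t) \theta \qquad \text{and} \qquad D^2u(x) \leq -\dot\sigma(t) \, \theta \otimes \theta.
\end{equation*}
In particular $x \in D$, $\Phi(x) = (\theta, U(t))$, all the $\kappa_i(x)$ are nonnegative, and
\begin{equation*}
  -g(U(t)) \leq \Delta u(x) \leq -\dot\sigma(t) - \sigma(t) \sum_{i=1}^{N-1} \kappa_i(x).
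\end{equation*}
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:curvature}
  g(U(t)) - \dot\sigma(t) \geq (N-1) \sigma(t) K(x)^{\frac{1}{N-1}} \geq 0.
\end{equation}
Together with \eqref{eq:ac}, this proves Items $(i)$ and $(ii)$.

\smallskip
{\bf Step 3.} {\it Proof of Item $(iii)$.} For $K > 0$, an elementary computation gives
\begin{equation*}
  \max_{r \geq 0} \Big( N r^{N-1} - (N-1) K^{\frac{1}{N-1}} r^N \Big) = \frac1K.
\end{equation*}
With $t$ and $x$ as in \eqref{eq:curvature}, and since $|\nabla u(x)| = \sigma(t)$, we obtain at the point $t$
\begin{equation*}
  N \sigma^2 r^{N-1} - \sigma \big( g(U) - \dot\sigma \big) r^N \leq \frac{\sigma^2}{K(x)} \leq \sigma \, \mathcal{N}(\theta, U).
\end{equation*}
This is trivially true if $K(x) = 0$, and the left-hand side vanishes where $\sigma = 0$. We integrate in $t$, use \eqref{eq:ac}, and make the monotone Lipschitz change of variable $s = U(t)$. The left-hand side of \eqref{eq:key} is then at most
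\begin{equation*}
  \int_{\{\sigma > 0\}} \mathcal{N}(\theta, U(t)) \sigma(t) dt \leq \int_\R \mathcal{N}(\theta,s) ds,
\end{equation*}
and \eqref{eq:theta} completes the proof. \hfill $\square$

\bigskip
We shall use Kato's inequality in the following standard form. If $u_1, u_2 \in H^1_{loc}$ satisfy $-\Delta u_i \leq h_i$ in an open set, with $h_i \in L^\infty_{loc}$, then in that set
\begin{equation}\label{eq:Kato}
  -\Delta \max\{u_1,u_2\} \leq h_1 1_{\{u_1 \geq u_2\}} + h_2 1_{\{u_1 < u_2\}}.
\end{equation}
The next lemma is the source of the strict inequality in Lemma \ref{lemma:MP} $(ii)$.

\begin{lemma}\label{lemma:lift}
  Let $f \in C(\R,\R)$ satisfy $(f1)$ and let $u$ be a subsolution of \eqref{eq:Q} which vanishes at some point. Then there is a subsolution $\tilde u$ with $\max \tilde u = \max u$ and $\|\nabla \tilde u\|_2 < \|\nabla u\|_2$.
\end{lemma}
\proof Let $M := \max u$ and choose $\Lambda > 0$ such that $f(t) \geq -\Lambda t$ on $[0,M]$. Let $u(x_0) = 0$ and take a ball $B$ centered at $x_0$ such that $u \not\equiv 0$ on $\partial B$. The solution $v \in C(\overline B) \cap C^\infty(B)$ of
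\begin{equation*}
  -\Delta v + \Lambda v = 0 \quad \text{in}~ B, \qquad v = u \quad \text{on}~ \partial B,
\end{equation*}
satisfies $0 < v \leq M$ in $B$ by the strong maximum principle. Fix $\eta \in (0, v(x_0))$ and set $\varphi := (v - \eta - u)^+ 1_B$. This is a continuous function in $H^1(\RN)$, with compact support in $B$, and $\varphi(x_0) > 0$.

The function $\tilde u := u + \varphi$ equals $\max\{u, v - \eta\}$ in $B$, and equals $u$ outside the support of $\varphi$. On the set where $u < v - \eta$ we have $0 < v - \eta \leq M$ and
\begin{equation*}
  -\Delta (v - \eta) = -\Lambda v \leq -\Lambda (v - \eta) \leq f(v - \eta).
\end{equation*}
By \eqref{eq:Kato}, $\tilde u$ is a subsolution, and clearly $\max \tilde u = M$. Since $\nabla u = \nabla v - \nabla \varphi$ and $\nabla \tilde u = \nabla v$ on $\{\varphi > 0\}$,
\begin{equation*}
  \|\nabla \tilde u\|_2^2 - \|\nabla u\|_2^2 = \int_B \big( 2 \nabla v \cdot \nabla \varphi - |\nabla \varphi|^2 \big) dx = -\int_B \big( 2 \Lambda v \varphi + |\nabla \varphi|^2 \big) dx < 0,
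\end{equation*}
as required. \hfill $\square$

\bigskip
\noindent
{\bf Proof of Lemma \ref{lemma:MP}.} It is enough to prove the lemma with the non-strict inequality in Item $(ii)$. When $u$ vanishes somewhere, one then applies this version to the function $\tilde u$ of Lemma \ref{lemma:lift}. Let $M := \max u > 0$.

\smallskip
{\bf Step 1.} {\it Construction of the profile.} Let $\{\phi_j\}$ be a sequence of standard mollifiers and $u_j := u * \phi_j$. Since $u$ is bounded and uniformly continuous, $u_j \to u$ uniformly, and both $f(u_j)$ and $f(u) * \phi_j$ converge uniformly to $f(u)$. Hence, for some constants $\eta_j \to 0$,
\begin{equation*}
  -\Delta u_j \leq f(u) * \phi_j \leq f(u_j) + \eta_j \qquad \text{in}~ \RN.
\end{equation*}
Moreover $0 \leq u_j \leq M$ and $\|\nabla u_j\|_2 \leq \|\nabla u\|_2$. Lemma \ref{lemma:smooth} applies to $u_j$ with $g = f + \eta_j$, and provides directions $\theta_j$, profiles $U_j$ and measures $\beta_j$.

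Up to a subsequence, $\theta_j \to \theta$. Choose rotations $O_j$ converging to the identity with $O_j \theta = \theta_j$. As $u$ is continuous and tends to $0$ at infinity, $u_j \circ O_j \to u$ uniformly. Therefore $U_j = (u_j \circ O_j)^\theta$ converges uniformly to
\begin{equation*}
  U := u^\theta.
\end{equation*}
By Lemma \ref{lemma:smooth} $(i)$, the functions $U_j(t) + Ct^2$ are convex for some $C$ independent of $j$. Consequently $U_j' \to U'$ almost everywhere, with locally uniform bounds. Also $U(t) + Ct^2$ is convex and $U$ is bounded, so that $U$ is Lipschitz continuous on $\R$. Setting
\begin{equation*}
  \mathcal{E} := \frac12 |U'|^2 + F(U),
\end{equation*}
we see that $\beta_j \to \beta := -\mathcal{E}'$ in the sense of distributions. Since $\beta_j \geq 0$, the limit $\beta$ is a nonnegative measure and the convergence holds against every function in $C_c(\R)$. Thus $U$ and $\beta$ satisfy \eqref{eq:key} for every nonnegative $r \in C_c(\R)$.

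\smallskip
{\bf Step 2.} {\it The height of the path.} We identify $\mathcal{E}$ with its nonincreasing, right-continuous representative. There is $a \in \R$ such that $U = M$ and $\mathcal{E} = F(M)$ on $(-\infty,a)$. Since $U' \in L^1(\R) \cap L^\infty(\R)$ and $F(U(t)) \to 0$ as $t \to +\infty$, the limit of $\mathcal{E}$ at $+\infty$ is $0$. Hence
\begin{equation}\label{eq:E}
  \mathcal{E}(t) = \beta((t,\infty)) \geq 0 \qquad \text{and} \qquad \beta(\R) = F(M).
\end{equation}
By dominated convergence, \eqref{eq:key} now extends to all bounded continuous functions $r \geq 0$. Taking for $r$ a large constant and recalling that $N \geq 2$ and $U' \not\equiv 0$, we find
\begin{equation}\label{eq:FM}
  F(M) > 0.
\end{equation}
Next, for $\rho \in \R$ and $R > 0$, we take $r(t) := \min\{(t+\rho)^+, R\}$. By \eqref{eq:E} and Fubini's theorem,
\begin{equation*}
  \int_\R r^N d\beta = N \int_{-\rho}^{R-\rho} \mathcal{E}(t) (t+\rho)^{N-1} dt.
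\end{equation*}
Since $|U'|^2 - \mathcal{E} = \frac12 |U'|^2 - F(U)$, it follows from \eqref{eq:key} that
\begin{equation}\label{eq:local}
  \begin{split}
    \int_{B_R} \Big( \frac12 |\nabla \gamma(\rho)|^2 - F(\gamma(\rho)) \Big) dx
      &= \omega \int_{-\rho}^{R-\rho} \big( |U'|^2 - \mathcal{E} \big) (t+\rho)^{N-1} dt \\
      &\leq \frac1N \|\nabla u\|_2^2.
  \end{split}
\end{equation}
Outside some ball we have $\gamma(\rho) \leq \delta$, and there $-F(\gamma(\rho)) \geq \frac{\kappa}{2} \gamma(\rho)^2$ by \eqref{eq:delta}. Letting $R \to \infty$ in \eqref{eq:local}, we conclude that $\gamma(\rho) \in H^1(\RN)$ and $J(\gamma(\rho)) \leq \frac1N \|\nabla u\|_2^2$. This is Item $(ii)$.

\smallskip
{\bf Step 3.} {\it Continuity and end points.} The quantities
\begin{equation*}
  \|\gamma(\rho)\|_2^2 = \omega \int_{-\rho}^\infty U^2 (t+\rho)^{N-1} dt, \qquad \|\nabla \gamma(\rho)\|_2^2 = \omega \int_{-\rho}^\infty |U'|^2 (t+\rho)^{N-1} dt
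\end{equation*}
are finite for all $\rho$, nondecreasing, and tend to $+\infty$ as $\rho \to +\infty$. By dominated convergence they are continuous and tend to $0$ as $\rho \to -\infty$. This gives Item $(iii)$ and the first half of Item $(i)$. If $\rho_j \to \rho$, then $\gamma(\rho_j) \to \gamma(\rho)$ uniformly and the $H^1$ norms converge. The convergence therefore holds weakly, and then strongly, in $H^1(\RN)$.

Finally, $(t+\rho)^+ \leq \rho (1 + t^+)$ for $\rho \geq 1$, and so $\|\nabla \gamma(\rho)\|_2^2 \leq C \rho^{N-1}$. Using \eqref{eq:E}, we get for large $\rho$
\begin{equation*}
  \begin{split}
    J(\gamma(\rho))
      &= \|\nabla \gamma(\rho)\|_2^2 - \omega \int_{-\rho}^\infty \mathcal{E}(t) (t+\rho)^{N-1} dt \\
      &\leq C \rho^{N-1} - \frac{\omega}{N} F(M) (a+\rho)^N.
  \end{split}
\end{equation*}
By \eqref{eq:FM}, the right-hand side tends to $-\infty$. \hfill $\square$

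\begin{remark}\label{rmk:f3}
  Lemma \ref{lemma:MP} uses neither $(f2)$ nor $(f3)$. By \eqref{eq:FM} and Lemma \ref{lemma:solutions} $(ii)$ below, when $(f1)$ holds the condition $(f3)$ is necessary for the existence of a sign-changing solution.
\end{remark}

\section{Nodal domains and action}\label{sect:nodal}

We now compare the path of Lemma \ref{lemma:MP} with the levels $A^\pm$ and $E_m$. Statements about negative functions follow from those about positive ones upon replacing $f(t)$ by $-f(-t)$, which preserves $(f1)-(f4)$ and exchanges $A^+$ and $A^-$. We first collect some standard facts on solutions.

\begin{lemma}\label{lemma:solutions}
  Let $N \geq 2$, let $f \in C(\R,\R)$ satisfy $(f1)$, and let $w$ be a solution of \eqref{eq:Q}.
  \begin{itemize}
    \item[$(i)$] $w$ is of class $C^1$, tends to $0$ at infinity, and $J(w) = \frac1N \|\nabla w\|_2^2$.
    \item[$(ii)$] If $w$ is positive somewhere, then $\max w > \delta$ and $w^+$ is a subsolution. So is $w 1_\Omega$ for any positive nodal domain $\Omega$.
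    \item[$(iii)$] If $(f2)$ holds and $J(w) \leq c$, then the norms of $w$ in $H^1(\RN)$ and in $C^{1,1/2}(\RN)$ are bounded by a constant depending only on $f$, $N$ and $c$.
  \end{itemize}
\end{lemma}
\proof $(i)$ Since $w$ and $f(w)$ are bounded, interior estimates \cite[Theorem 9.11]{GT01} show that $w \in C^{1,1/2}(\RN)$, with a norm controlled in terms of $f$, $N$ and a bound on $\|w\|_\infty$. As $w \in L^2(\RN)$, it tends to $0$ at infinity. The Pohozaev identity \eqref{eq:P} holds for any locally bounded solution with $|\nabla w| \in L^2(\RN)$ and $F(w) \in L^1(\RN)$, see \cite[Proposition 1]{BL83-1}. It remains to note that $N J(w) = \|\nabla w\|_2^2 + P(w)$.

$(ii)$ If $0 < \max w \leq \delta$, testing \eqref{eq:Q} with $w^+$ gives $\|\nabla w^+\|_2^2 \leq -\kappa \|w^+\|_2^2 < 0$, which is impossible. Let $\Omega$ be a positive nodal domain, or the whole set $\{w > 0\}$. Since $w = 0$ on $\partial \Omega$, the function $u := w 1_\Omega$ is Lipschitz continuous and belongs to $H^1(\RN)$, with $\nabla u = 1_\Omega \nabla w$. For $\eta > 0$, the function $(u - \eta)^+$ has compact support in $\Omega$, so \eqref{eq:Kato} gives
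\begin{equation*}
  -\Delta (u - \eta)^+ \leq f(u) 1_{\{u > \eta\}} \qquad \text{in}~ \RN.
\end{equation*}
We let $\eta \to 0$ and use $f(0) = 0$.

$(iii)$ By Item $(i)$, $\|\nabla w\|_2^2 \leq Nc$. Let $\chi$ be the odd function given by $\chi(t) := \min\{t, (\delta - t)^+\}$ for $t \geq 0$. Testing \eqref{eq:Q} with $\chi(w)$ and using \eqref{eq:delta},
\begin{equation*}
  \kappa \int_{\{|w| \leq \delta/2\}} w^2 dx \leq -\int_{\RN} f(w) \chi(w) dx \leq \|\nabla w\|_2^2.
\end{equation*}
By the Cauchy--Schwarz inequality, the gradient of $\min\{|w|, \delta/2\}^2$ is then bounded in $L^1(\RN)$, and the Sobolev inequality in $W^{1,1}(\RN)$ bounds the measure of $\{|w| > \delta/2\}$. The Poincar\'e inequality on sets of finite measure now bounds $(|w| - \delta/2)^+$ in $L^2(\RN)$. This proves the estimate in $H^1(\RN)$.

It remains to estimate $\|w\|_\infty$. When $N \geq 3$ we argue as in \cite{BK79}. Let $2^* := 2N/(N-2)$. For any $\eta > 0$, one has $f(t)t \leq \eta |t|^{2^*} + C_\eta t^2$ on $\R$. Testing \eqref{eq:Q} with $|w|^{2^*-2} w$ and using the Sobolev and H\"older inequalities, we see that $z := |w|^{2^*/2}$ satisfies
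\begin{equation*}
  c_N \|z\|_{2^*}^2 \leq \eta \|w\|_{2^*}^{2^*-2} \|z\|_{2^*}^2 + C_\eta \|w\|_{2^*}^{2^*}
\end{equation*}
for some $c_N > 0$. For small $\eta$ this bounds $\|z\|_{2^*}$, and thus $|w|^{2^*-2}$ is bounded in $L^q(\RN)$ for some $q > N/2$. Moreover, $-\Delta |w| \leq C (1 + |w|^{2^*-2}) |w|$ by \eqref{eq:Kato}. When $N = 2$ we have instead $-\Delta |w| \leq C_\alpha e^{\alpha w^2}$ for every $\alpha > 0$. For small $\alpha$, the Moser--Trudinger inequality bounds the right-hand side in $L^2$ of every unit ball. In both cases the local boundedness estimate for subsolutions of linear equations gives the desired bound on $\|w\|_\infty$. \hfill $\square$

\bigskip
We also need the existence of a positive solution at the mountain pass level. The following statement is proved in \cite{HIT10}. Earlier, it was obtained in \cite{JT03}, building on \cite{BL83-1,BGK83}, under the additional assumption when $N = 2$ that $f(t)/t$ has a limit at $0$.

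\begin{lemma}\label{lemma:HIT}
  Let $N \geq 2$ and let $f \in C(\R,\R)$ be odd and satisfy $(f1)$ and $(f3)$. Suppose that, as $t \to +\infty$, $f(t) = o(t^{\frac{N+2}{N-2}})$ if $N \geq 3$, and $f(t) = o(e^{\alpha t^2})$ for all $\alpha > 0$ if $N = 2$. Then \eqref{eq:Q} has a positive solution $v$ such that
  \begin{equation*}
    J(v) = \inf_{\xi \in \Gamma} \max_{s \in [0,1]} J(\xi(s)),
  \end{equation*}
  where $\Gamma$ is the set of continuous paths $\xi : [0,1] \to H^1(\RN)$ of radial functions with $\xi(0) = 0$ and $J(\xi(1)) < 0$.
\end{lemma}

\medskip
\noindent
{\bf Proof of Theorem \ref{thm:sub}.} We use a truncation, as in \cite{BL83-1}. Given $M \geq \zeta^+$, define an odd function $f_M$ as follows. If $f(s_0) \leq 0$ for some $s_0 \geq M$, let $f_M(t) := f(\min\{t, s_0\})$ for $t \geq 0$. Otherwise $f > 0$ on $[M,\infty)$, and we let $f_M := f$ on $[0,\infty)$. In both cases $f_M = f$ on $[0,M]$ and, thanks to $(f2)$, Lemma \ref{lemma:HIT} applies to $f_M$. Let $v_M$ be the positive solution it provides. In the first case, testing with $(v_M - s_0)^+$ shows that $v_M \leq s_0$. Hence $v_M$ always solves \eqref{eq:Q}, and its action is the same for $f$ and for $f_M$. In particular $A^+ < \infty$.

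Let $u$ be a subsolution, $M := \max\{\zeta^+, \max u\}$, and let $\gamma$ be the path given by Lemma \ref{lemma:MP}. The functions $\gamma(\rho)$ are radial and take their values in $[0,M]$, where $f_M = f$. By Lemma \ref{lemma:MP} $(i)$, the restriction of $\gamma$ to $[-\infty,\rho_0]$, with $\rho_0$ large and $\gamma(-\infty) := 0$, can be reparametrized as an element of $\Gamma$. Therefore
\begin{equation*}
  A^+ \leq J(v_M) \leq \sup_{\rho \in \R} J(\gamma(\rho)) \leq \frac1N \|\nabla u\|_2^2,
\end{equation*}
and the last inequality is strict if $u$ vanishes somewhere.

To see that the value $A^+$ is achieved, take positive solutions $v_j$ with $J(v_j) \to A^+$, translated so that $v_j(0) > \delta$. By Lemma \ref{lemma:solutions} $(iii)$, a subsequence converges in $C^1_{loc}(\RN)$ to a solution $v \geq 0$ with $v(0) \geq \delta$. This is a subsolution, and $0 < \frac1N \|\nabla v\|_2^2 \leq A^+$ by Fatou's lemma and Lemma \ref{lemma:solutions} $(i)$. Thus $v$ is a minimizer and $A^+ > 0$. \hfill $\square$

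\bigskip
\noindent
{\bf Proof of Theorem \ref{thm:nodal}.} Let $\Omega$ be a positive nodal domain of $w$. By Lemma \ref{lemma:solutions} $(ii)$, $w 1_\Omega$ is a subsolution, and it vanishes somewhere because $w$ changes sign. Theorem \ref{thm:sub} gives Item $(i)$ for $\Omega$, and negative nodal domains are treated in the same way. By Lemma \ref{lemma:solutions} $(i)$,
\begin{equation*}
  J(w) = \frac1N \|\nabla w\|_2^2 = \sum_\Omega \frac1N \int_\Omega |\nabla w|^2 dx,
\end{equation*}
where the sum runs over all nodal domains. Since $A^\pm > 0$, Item $(ii)$ follows. \hfill $\square$

\bigskip
\noindent
{\bf Proof of Theorem \ref{thm:mass}.} Let $f(t) := h(t) - \mu t$, so that $J(v) = I(v) + \frac{\mu}{2} \|v\|_2^2$. Whatever the sign of $\mu$, we have $F(w) \in L^1(\RN)$, and the Pohozaev identity gives
\begin{equation}\label{eq:mass}
  I(w) + \frac{\mu}{2} m = \frac1N \|\nabla w\|_2^2.
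\end{equation}
Note that $E_{m/k} \leq 0$, since $I(s^{N/2} v(s \, \cdot)) \to 0$ as $s \to 0^+$ for any bounded $v \in H^1(\RN)$. If $\mu \leq 0$, then $I(w) > 0$ by \eqref{eq:mass} and the conclusion holds.

If $\mu > 0$, then $f$ satisfies $(f1)$. Let $\Omega_1, \dots, \Omega_k$ be distinct nodal domains of $w$. Each function $|w| 1_{\Omega_i}$ vanishes somewhere, and is a subsolution for $f(t)$ or for $-f(-t)$. Let $\gamma_i$ be the corresponding path of Lemma \ref{lemma:MP}, multiplied by the sign of $w$ in $\Omega_i$. As in \cite{JL22}, we stop each path at a prescribed mass: there is $\rho_i$ such that $\|\gamma_i(\rho_i)\|_2^2 = m/k$. Then
\begin{equation*}
  \frac1N \int_{\Omega_i} |\nabla w|^2 dx > J(\gamma_i(\rho_i)) \geq E_{m/k} + \frac{\mu m}{2k}.
\end{equation*}
Summing over $i$ and using \eqref{eq:mass}, we obtain $I(w) > k E_{m/k}$. \hfill $\square$

\section{Compactness and uniform gap}\label{sect:gap}

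In this section we assume $(f1)-(f4)$ and prove Theorem \ref{thm:gap}. We decrease the constant $\delta$ of \eqref{eq:delta} so that $f$ is nonincreasing on $[-\delta,\delta]$. For a sign-changing solution $w$, the sets
\begin{equation*}
  Z^\pm(w) := \{ x \in \RN ~|~ \pm w(x) \geq \delta \}
\end{equation*}
are compact and nonempty by Lemma \ref{lemma:solutions}.

\begin{lemma}\label{lemma:hull}
  For any sign-changing solution $w$ of \eqref{eq:Q}, the convex hulls of $Z^+(w)$ and $Z^-(w)$ intersect.
\end{lemma}
\proof Write $Z^\pm := Z^\pm(w)$. If the convex hulls are disjoint, then after a rigid motion
\begin{equation}\label{eq:separated}
  Z^+ \subset \{x_1 > 0\} \qquad \text{and} \qquad Z^- \subset \{x_1 < 0\}.
\end{equation}
For $\lambda \geq 0$ let $\Sigma_\lambda := \{x_1 > \lambda\}$, $x^\lambda := (2\lambda - x_1, x_2, \dots, x_N)$ and $z_\lambda(x) := w(x^\lambda) - w(x)$. Since $z_\lambda = 0$ on $\partial \Sigma_\lambda$, we can test the equation of $z_\lambda$ with $z_\lambda^+$ and get
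\begin{equation}\label{eq:test}
  \int_{\Sigma_\lambda} |\nabla z_\lambda^+|^2 dx = \int_{\Sigma_\lambda} \big( f(w(x^\lambda)) - f(w(x)) \big) z_\lambda^+ dx.
\end{equation}
If $x \in \Sigma_0$ and $z_0(x) > 0$, then $-\delta < w(x) < w(x^0) < \delta$ by \eqref{eq:separated}. For $\lambda = 0$ the right-hand side of \eqref{eq:test} is thus nonpositive, and so $z_0 \leq 0$ in $\Sigma_0$. Define
\begin{equation*}
  \lambda^* := \sup \{ \lambda \geq 0 ~|~ z_\tau \leq 0 ~\text{in}~ \Sigma_\tau ~\text{for all}~ \tau \in [0,\lambda] \}.
\end{equation*}
If $\lambda^* = \infty$, then $w$ is nondecreasing with respect to $x_1$ in $\Sigma_0$. Since it tends to $0$ at infinity, $w \leq 0$ in $\Sigma_0$, which contradicts $\emptyset \neq Z^+ \subset \Sigma_0$. Hence $\lambda^* < \infty$, and $z_{\lambda^*} \leq 0$ in $\Sigma_{\lambda^*}$ by continuity.

We cannot have $z_{\lambda^*} \equiv 0$, because by \eqref{eq:separated} the set $Z^-$ is not symmetric with respect to $\partial \Sigma_{\lambda^*}$. As $f$ is Lipschitz continuous on the range of $w$, the function $z_{\lambda^*}$ solves a linear equation with a bounded coefficient. The strong maximum principle gives
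\begin{equation}\label{eq:strict}
  z_{\lambda^*} < 0 \qquad \text{in}~ \Sigma_{\lambda^*}.
\end{equation}

For $\lambda \in [\lambda^*, \lambda^* + 1]$ set $D_\lambda := (\lambda, \lambda + L) \times (-L,L)^{N-1}$. We fix $L$, independent of $\lambda$, so large that neither $x$ nor $x^\lambda$ belongs to $Z^+ \cup Z^-$ when $x \in \Sigma_\lambda \setminus D_\lambda$. At such points the integrand on the right-hand side of \eqref{eq:test} is nonpositive. Let $q := 2N/(N-1)$. By H\"older's inequality and the Sobolev inequality for functions vanishing on one face of the box $D_\lambda$,
\begin{equation*}
  \int_{\Sigma_\lambda} |\nabla z_\lambda^+|^2 dx \leq C \int_{D_\lambda} (z_\lambda^+)^2 dx \leq C' \big| D_\lambda \cap \{z_\lambda > 0\} \big|^{1 - \frac2q} \int_{\Sigma_\lambda} |\nabla z_\lambda^+|^2 dx,
\end{equation*}
with constants independent of $\lambda$. By \eqref{eq:strict}, the measure of $D_\lambda \cap \{z_\lambda > 0\}$ tends to $0$ as $\lambda \to \lambda^*$. Therefore $z_\lambda \leq 0$ in $\Sigma_\lambda$ for all $\lambda > \lambda^*$ close to $\lambda^*$, contrary to the definition of $\lambda^*$. \hfill $\square$

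\bigskip
\noindent
{\bf Proof of Theorem \ref{thm:gap}.} $(i)$ Let $\{w_j\}$ be a sequence of sign-changing solutions with $J(w_j) \leq c$. It is bounded in $H^1(\RN)$ and in $C^{1,1/2}(\RN)$ by Lemma \ref{lemma:solutions} $(iii)$.

\smallskip
{\bf Claim.} The diameters of $Z^+(w_j)$ and of $Z^-(w_j)$ are bounded.

Suppose that, along a subsequence, there are $x_j, y_j \in Z^+(w_j)$ with $|x_j - y_j| \to \infty$. Passing to a further subsequence, $w_j(\cdot + x_j)$ and $w_j(\cdot + y_j)$ converge in $C^1_{loc}(\RN)$ to solutions $v_1$ and $v_2$ with $v_i(0) \geq \delta$. For each $R > 0$, the balls of radius $R$ centered at $x_j$ and $y_j$ are eventually disjoint. Using lower semicontinuity on these balls, letting $R \to \infty$, and applying Theorem \ref{thm:sub} to $v_1^+$ and $v_2^+$, we get
\begin{equation*}
  \liminf_{j \to \infty} \|\nabla w_j^+\|_2^2 \geq \|\nabla v_1^+\|_2^2 + \|\nabla v_2^+\|_2^2 \geq 2N A^+.
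\end{equation*}
Since also $\|\nabla w_j^-\|_2^2 \geq N A^-$ by Theorem \ref{thm:nodal}, it follows that $c \geq 2A^+ + A^- \geq A^+ + A^- + A$, a contradiction. The same argument applies to $Z^-(w_j)$.

\smallskip
{\bf Conclusion.} By the claim and Lemma \ref{lemma:hull}, after translations there is $R > 0$ such that $Z^\pm(w_j) \subset B_R$ for all $j$. Outside $B_R$ we have $|w_j| < \delta$, and thus $-\Delta |w_j| + \kappa |w_j| \leq 0$ by \eqref{eq:delta} and \eqref{eq:Kato}. The comparison principle yields
\begin{equation*}
  |w_j(x)| \leq \delta e^{-\sqrt{\kappa} (|x| - R)} \qquad \text{for}~ |x| \geq R.
\end{equation*}
A subsequence therefore converges in $C^1_{loc}(\RN)$ and in $L^2(\RN)$ to a solution $w$. This solution changes sign, since $\max w \geq \delta$ and $\min w \leq -\delta$. By dominated convergence,
\begin{equation*}
  \|\nabla w_j\|_2^2 = \int_{\RN} f(w_j) w_j dx \to \int_{\RN} f(w) w \, dx = \|\nabla w\|_2^2.
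\end{equation*}
Hence $w_j \to w$ in $H^1(\RN)$, and $J(w) = \lim_{j \to \infty} J(w_j) \leq c$ by Lemma \ref{lemma:solutions} $(i)$.

\smallskip
$(ii)$ If the statement were false, by Theorem \ref{thm:nodal} there would be sign-changing solutions $w_j$ with $J(w_j) \to A^+ + A^-$. Since $A > 0$, Item $(i)$ would then give a sign-changing solution with action $A^+ + A^-$. This contradicts the strict inequality in Theorem \ref{thm:nodal} $(ii)$. \hfill $\square$

{\small
\begin{thebibliography}{99}

\bibitem{Al86} F. Almgren,
{\it Optimal isoperimetric inequalities},
Indiana Univ. Math. J. \textbf{35} (1986) 451--547.

\bibitem{BW93} T. Bartsch, M. Willem,
{\it Infinitely many radial solutions of a semilinear elliptic problem on $\mathbb{R}^N$},
Arch. Ration. Mech. Anal. \textbf{124} (1993) 261--276.

\bibitem{BC87} V. Benci, G. Cerami,
{\it Positive solutions of some nonlinear elliptic problems in exterior domains},
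Arch. Ration. Mech. Anal. \textbf{99} (1987) 283--300.

\bibitem{BGK83} H. Berestycki, T. Gallou\"et, O. Kavian,
{\it \'Equations de champs scalaires euclidiens non lin\'eaires dans le plan},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{297} (1983) 307--310.

\bibitem{BL83-1} H. Berestycki, P.-L. Lions,
{\it Nonlinear scalar field equations I: Existence of a ground state},
Arch. Ration. Mech. Anal. \textbf{82} (1983) 313--345.

\bibitem{BL83-2} H. Berestycki, P.-L. Lions,
{\it Nonlinear scalar field equations II: Existence of infinitely many solutions},
Arch. Ration. Mech. Anal. \textbf{82} (1983) 347--375.

\bibitem{BK79} H. Brezis, T. Kato,
{\it Remarks on the Schr\"odinger operator with singular complex potentials},
J. Math. Pures Appl. \textbf{58} (1979) 137--151.

\bibitem{CMP22} M. Clapp, L.A. Maia, B. Pellacci,
{\it An upper bound for the least energy of a sign-changing solution to a zero mass problem},
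arXiv:2209.10706, September 2022.

\bibitem{GT01} D. Gilbarg, N.S. Trudinger,
{\it Elliptic partial differential equations of second order},
Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{HIT10} J. Hirata, N. Ikoma, K. Tanaka,
{\it Nonlinear scalar field equations in $\mathbb{R}^N$: mountain pass and symmetric mountain pass approaches},
Topol. Methods Nonlinear Anal. \textbf{35} (2010) 253--276.

\bibitem{JL20} L. Jeanjean, S.-S. Lu,
{\it Nonlinear scalar field equations with general nonlinearity},
Nonlinear Anal. \textbf{190} (2020), Article number: 111604.

\bibitem{JL22} L. Jeanjean, S.-S. Lu,
{\it On global minimizers for a mass constrained problem},
Calc. Var. Partial Differ. Equ. \textbf{61} (2022), Article number: 214.

\bibitem{JT03} L. Jeanjean, K. Tanaka,
{\it A remark on least energy solutions in $\mathbb{R}^N$},
Proc. Amer. Math. Soc. \textbf{131} (2003) 2399--2408.

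\bibitem{JT03-ANS} L. Jeanjean, K. Tanaka,
{\it A note on a mountain pass characterization of least energy solutions},
Adv. Nonlinear Stud. \textbf{3} (2003) 461--471.

\bibitem{Me20} J. Mederski,
{\it Nonradial solutions of nonlinear scalar field equations},
Nonlinearity \textbf{33} (2020) 6349--6380.

\bibitem{We06} T. Weth,
{\it Energy bounds for entire nodal solutions of autonomous superlinear equations},
Calc. Var. Partial Differ. Equ. \textbf{27} (2006) 421--437.

\end{thebibliography}
}
\end{document}
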